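\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\DeclareMathOperator{\ord}{ord}

\title[Campana approximation on quadrics]
{Campana approximation on quadrics by means of two conics}
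\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei has shown that a smooth quadric of dimension $d\ge2$ over a number
field satisfies Campana strong approximation when its boundary consists
of $d$ hyperplane sections of finite weight. We give an elementary proof,
which moves a rational point along at most two conics. Its only global
inputs are the Hasse--Minkowski theorem and weak approximation.
\end{abstract}

\maketitle

\section{Introduction}

A smooth quadric over a number field that has points in every completion
has a rational point, by the theorem of Hasse and Minkowski
\cite[\S66]{OM}. Projection from that point then gives weak
approximation. Campana strong approximation asks for more: at all the
remaining primes, the approximating point must either miss a given
boundary or meet it with high multiplicity.

Nakahara and Streeter proved this property for $\PP^1$ with a boundary of
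degree at most two \cite[Propositions~3.5 and~3.15]{NS}, and Moerman
treated split toric varieties \cite{Moerman}. The case of a quadric with
one hyperplane section is due to Mitankin, Nakahara and Streeter
\cite[Theorem~1.4]{MNS}. Wei \cite{Wei} recently allowed as many sections
as the dimension of the quadric. The purpose of this note is to give a
short proof of Wei's theorem.

Let $k$ be a number field and $Q\subset\PP^{d+1}_k$ a smooth quadric,
with $d\ge2$. Take any $k$-hyperplanes $\Pi_1,\ldots,\Pi_d$, repetitions
allowed, and write
\[
 H_i=Q\cap\Pi_i,\qquad D=H_1\cup\cdots\cup H_d,\qquad
 \Delta_m=\Bigl(1-\frac1m\Bigr)D,
\]
where $D$ has its reduced structure.

\begin{thm}[{\cite[Theorem~1.1]{Wei}}]\label{thm:main}
Campana strong approximation holds for $(Q,\Delta_m)$ for each integer
$m\ge2$. That is, $(Q\setminus D)(k)$ is dense in the space
$(Q,\Delta_m)(\A_k)$ of Definition~\ref{def:box}.
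\end{thm}

Unequal weights and fixed models follow formally, as in
\cite[Corollaries~1.2 and~1.3]{Wei}.

\begin{cor}\label{cor:weights}
Campana strong approximation also holds when the prime components of $D$
are given arbitrary finite weights. For any such weights and any proper
flat $\OO_S$-model, the $S$-Campana points outside $D$ are dense in the
product of the local Campana sets.
\end{cor}

For reasons of dimension, we can fix a $k$-plane $\Gamma$ and a $k$-line
$\Lambda$ with
\begin{equation}\label{eq:flag}
 \Gamma\subset\Pi_2\cap\cdots\cap\Pi_d,\qquad
 \Lambda\subset\Gamma\cap\Pi_1.
\end{equation}
The case $\Lambda\subset Q$ is easy, so suppose that $E=Q\cap\Lambda$ is
finite. The plane spanned by $\Lambda$ and a general rational point $R$
of $Q$ cuts out a conic that meets $D$ only in $E$. Approximation on
$\PP^1$ then finishes the proof, provided that this conic has suitable
local points. When $E(k_v)\ne\varnothing$, a point of $E$ will almost
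always do. The difficulty lies at the \emph{nonsplit places}, those with
$E(k_v)=\varnothing$.

Wei overcomes it by reducing to surfaces and applying the fibration
method of \cite{HWW}. This uses a Campana version of Harari's formal
lemma, and strong approximation on three types of auxiliary varieties.
The main type is a cone over an intersection of two quadrics in $\PP^7$,
for which the theorem of Wei, Xu and Zhu \cite{WXZ} is needed.

We replace all of this by one more conic. A reflection of $\Gamma$
carries $\Lambda$ to a line $\Lambda'$ with $E'=Q\cap\Lambda'\simeq E$.
The conic through $R$ and $E'$ meets $D$ in up to four points, namely the
two points of $E'$ and at most two points of $H_1$. However, $E'$ imposes
no condition at almost all nonsplit places, because it has no points
there. At these places the boundary of the conic thus behaves as if it
had degree at most two, and we can move $R$ along the conic until it is a
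Campana point at all of them. We lose control of the split places in
doing so, but these are the places that the conic through $E$ can repair.
The argument is the same in every dimension.

This auxiliary conic is the new ingredient. The conic through $E$, the
line used in Section~\ref{sec:line}, and the use of local points on
$Q\cap\Gamma$ come from \cite[\S3 and Lemma~5.3]{Wei}. Moving a point
along two successive conics is a known technique; see \cite{DS} for
rational points and \cite[Theorem~3.3]{WeiMarkoff} for Campana points.
The latter result requires that no fibre of the final conic bundle lie in
the boundary, whereas for $d=2$ both $H_1$ and $H_2$ belong to the pencil
through $E$.

Section~\ref{sec:prelim} contains the definitions and a complete proof of
the statement on $\PP^1$ that we need. Section~\ref{sec:line} disposes of
the case $\Lambda\subset Q$. The auxiliary conic is constructed in
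Section~\ref{sec:nonsplit}, and Section~\ref{sec:split} concludes the
proof.

\section{Campana conditions and approximation on curves}\label{sec:prelim}

We write $\Omega_k$ for the set of places of $k$, and ``almost all''
means all but finitely many. Fix embeddings $\kbar\subset\overline{k_v}$.
For finite $v$, let $\FF_v$ be the residue field and let $\ord_v$ be the
normalized valuation of $k_v$, extended to $\overline{k_v}$. Let $S$ be a
finite set of places, containing the archimedean ones, such that the
closure $\sQ$ of $Q$ in $\PP^{d+1}_{\OO_S}$ is smooth.

Let $q$ be a quadratic form defining $Q$, and put
$\langle x,y\rangle=q(x+y)-q(x)-q(y)$. The symbol $\perp$ refers to this
pairing. Thus $P^\perp$ is the tangent hyperplane at a point $P\in Q$.

\subsection{The Campana topology}

Let $v\notin S$. For an effective divisor $Z$ on $Q_{k_v}$ and a point
$x\in Q(k_v)$, the \emph{intersection multiplicity} is
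\[
 n_v(Z,x)=\ord_v f(x),
\]
where $f$ is an equation for the closure of $Z$ in $\sQ_{\OO_v}$ near the
reduction of $x$. It is infinite when $x\in Z$. As in \cite{NS,Wei}, the
local Campana set is defined component by component:
\[
 \CC_v=\{x\in Q(k_v): n_v(Z,x)\notin\{1,\ldots,m-1\}
 \text{ for each irreducible component $Z$ of $D_{k_v}$}\}.
\]
This set is open, since the condition depends only on $x$ modulo the
$m$-th power of the maximal ideal. For $v\in S$ we put $\CC_v=Q(k_v)$.

\begin{defn}\label{def:box}
The space $(Q,\Delta_m)(\A_k)$ is the restricted product of the $Q(k_v)$
with respect to the $\CC_v$. A \emph{box} is a family
$(N_v)_{v\in\Omega_k}$ of nonempty open sets $N_v\subset Q(k_v)$ with
$N_v=\CC_v$ for almost all $v$. The products $\prod_vN_v$ form a basis of
the \emph{Campana topology}.
\end{defn}

A change of model affects only finitely many $\CC_v$, so it does not
change the boxes. Theorem~\ref{thm:main} says that, for every box, some
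point of $(Q\setminus D)(k)$ lies in all the $N_v$.

We use two standard facts about a box $(N_v)$. First, by the
Hasse--Minkowski theorem and weak approximation on $Q$, for each finite
$T\subset\Omega_k$ there is a point $R\in Q(k)$ with
\begin{equation}\label{eq:wa}
 R\in N_v\qquad(v\in T).
\end{equation}
Second, fix a place $v_0\in S$ once and for all. The set $N_{v_0}$ is
Zariski dense in $Q$, so we still have a box after deleting from
$N_{v_0}$ the points of a proper closed subvariety of $Q$. In particular,
\emph{we assume from now on that $N_{v_0}$ is disjoint from $D$}.
Rational points of $N_{v_0}$ then lie outside $D$ automatically.

\subsection{Local points}

The formula for $n_v$ makes sense over finite extensions of $k_v$, and
also on $\PP^1$ with its standard model. It is additive in $Z$ and is
unchanged by field extension. Let $D_1,\ldots,D_s$ be the irreducible
components of $D_{\kbar}$. Each component of $D_{k_v}$ is geometrically a
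sum of some of the $D_j$. Hence, for $v\notin S$ and $x\in Q(k_v)$,
\begin{equation}\label{eq:criterion}
 n_v(D_j,x)\in\{0\}\cup[m,\infty]\ \text{ for all $j$}
 \quad\Longrightarrow\quad x\in\CC_v.
\end{equation}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item If $Y\subset Q$ is a finite $k$-subscheme, then
$Y(k_v)\subset\CC_v$ for almost all $v$.
\item If $B\subset Q$ is a smooth conic over $k$, then
$B(k_v)\cap\CC_v\ne\varnothing$ for almost all $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P\in Y(\kbar)$. The multiplicity $n_v(D_j,P)$ is infinite if
$P\in D_j$, and otherwise it vanishes for almost all $v$. Now apply
\eqref{eq:criterion}.

(2) The $D_j$ that do not contain $B$ meet it in a finite set $Y$. For
almost all $v$, the conic has good reduction, and the reductions of these
$D_j$ meet that of $B$ only in the reduction of $Y$. Once
$\#\FF_v+1>\#Y$, Hensel's lemma gives a point of $B(k_v)$ whose reduction
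avoids that of $Y$. Its multiplicity with each $D_j$ is $0$ or $\infty$.
\end{proof}

\subsection{Approximation along a rational curve}

For $\Sigma=\Omega_k$ and $\phi^{-1}(D)\subset F$, the next statement
follows from \cite[Propositions~3.5 and~3.15]{NS}; compare
\cite[Lemma~3.1]{Wei}. We also need it for a subset of the places. As in
\cite{NS}, the proof raises multiplicities by multiplying by an $m$-th
power.

\begin{prop}\label{prop:curve}
Let $(N_v)$ be a box, let $\Sigma\subset\Omega_k$ be any subset, and let
$\phi:\PP^1_k\to Q$ be a $k$-morphism whose image is not contained in
$D$. Let $F\subset\PP^1_k$ be a reduced divisor of degree at most two.
Suppose that
\begin{enumerate}
\item for almost all $v\in\Sigma$, every $k_v$-point of $\phi^{-1}(D)$
lies on $F$;
\item for all $v\in\Sigma$, the set $\phi(\PP^1(k_v))$ meets $N_v$.
\end{enumerate}
Then there is $t\in\PP^1(k)$ with $\phi(t)\in N_v$ for all $v\in\Sigma$.
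\end{prop}

\begin{proof}
After adding rational points to $F$, we may suppose that it has exactly
two geometric points $P_0$ and $P_\infty$. Put $G=\PP^1\setminus F$ and
choose $e\in G(k)$. Let $\chi$ be the function on $\PP^1_{\kbar}$ with
divisor $P_0-P_\infty$ and $\chi(e)=1$. It identifies $G_{\kbar}$ with
$\Gm$. Every Galois conjugate of $\chi$ is $\chi$ or $\chi^{-1}$, so the
resulting group law on $G$ is defined over $k$.

Write $\phi^*D_j=\sum_Pa_{j,P}P$ over $\kbar$. By spreading out, there is
a finite set $T\subset\Sigma$ such that each $v\in\Sigma\setminus T$ has
the following properties.
\begin{itemize}
\item We have $v\notin S$ and $N_v=\CC_v$, and the condition in (1) holds
at $v$.
\item The geometric points of $\phi^{-1}(D)$ have distinct reductions.
\item The locally constant homomorphism $\nu_v=\ord_v\circ\chi$ on
$G(k_v)$ takes values in $\ZZ$.
\item For all $t\in G(k_v)$ and all $j$,
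\begin{gather*}
 n_v(D_j,\phi(t))=\sum_Pa_{j,P}\,n_v(P,t),\\
 n_v(P_0,t)=\max\{0,\nu_v(t)\},\qquad
 n_v(P_\infty,t)=\max\{0,-\nu_v(t)\}.
\end{gather*}
\end{itemize}
Let $v\in\Sigma\setminus T$ and $t\in G(k_v)$. If a point $P$ of
$\phi^{-1}(D)$ has the same reduction as $t$, then so do its conjugates
over $k_v$. These must all equal $P$, so $P$ is $k_v$-rational and lies
on $F$. Thus only $P_0$ and $P_\infty$ contribute to the sum above, and
each $n_v(D_j,\phi(t))$ is an integer multiple of $\nu_v(t)$. By
\eqref{eq:criterion},
\begin{equation}\label{eq:nu}
 \nu_v(t)=0\ \text{ or }\ |\nu_v(t)|\ge m
 \quad\Longrightarrow\quad\phi(t)\in N_v.
\end{equation}

By (2) and weak approximation on $\PP^1$, there is $g\in G(k)$ with
$\phi(g)\in N_v$ for all $v\in T$. The set
$T'=\{v\in\Sigma\setminus T:\nu_v(g)\ne0\}$ is finite. By weak
approximation again, choose $h\in G(k)$ close to $e$ at the places of $T$
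and close to $g$ at those of $T'$. Put $t=gh^m$. Then $\phi(t)\in N_v$
for $v\in T$ by continuity. For $v\in T'$ we have
$\nu_v(t)=(m+1)\nu_v(g)$, and for the other $v\in\Sigma$ we have
$\nu_v(t)=m\,\nu_v(h)$. In both cases \eqref{eq:nu} applies.
\end{proof}

\section{The case \texorpdfstring{$\Lambda\subset Q$}{of a common line}}
\label{sec:line}

\begin{prop}\label{prop:line}
Theorem~\ref{thm:main} holds if the line $\Lambda$ in \eqref{eq:flag}
lies on $Q$.
\end{prop}

\begin{proof}
Let $(N_v)$ be a box, and take a finite $T\supseteq S$ with $N_v=\CC_v$
outside $T$. We shall find a line or smooth conic $C\subset Q$ that meets
$D$ in at most two geometric points and contains two rational points: a
point $R$ as in \eqref{eq:wa}, and a point $P$ lying in $\CC_v$ for all
$v\notin T$. Proposition~\ref{prop:curve}, applied to $C\simeq\PP^1_k$
with $\Sigma=\Omega_k$, then gives the result. Note that $q$ has rank at
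least $d$ on each $\Pi_i$.

Suppose that $d\ge3$, so that each $H_i$ is geometrically integral.
Choose $R$ as in \eqref{eq:wa} and a rational point
$P\in\Lambda\cap R^\perp$. The line $C$ through $P$ and $R$ lies on $Q$,
and it meets each $\Pi_i$ only at $P$. Since $P$ lies on every $D_j$, it
belongs to every $\CC_v$.

Suppose that $d=2$. Then $H_1$ is the union of $\Lambda$ and a second
line. Their common point $P$ is rational, and $\Pi_1=P^\perp$. By
Lemma~\ref{lem:local}(1), we may enlarge $T$ so that $P\in\CC_v$ for
$v\notin T$. Now choose $R$ as in \eqref{eq:wa}. As $R\notin P^\perp$,
vectors representing $P$ and $R$ span a hyperbolic plane. Adjoining an
anisotropic vector orthogonal to both, we obtain a smooth conic
$C\subset Q$ through $P$ and $R$. It is tangent to $\Pi_1$ at $P$, so it
meets $H_1$ nowhere else. It meets $H_2$ at $P$ and in at most one other
point.
\end{proof}

\section{The nonsplit places}\label{sec:nonsplit}

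From now on $\Lambda\not\subset Q$. Put
\[
 E=Q\cap\Lambda,\qquad B=Q\cap\Gamma,\qquad
 I=\{v\in\Omega_k:E(k_v)=\varnothing\}.
\]
Thus $E$ is a finite scheme of length two on the plane conic $B$.

\subsection{Conics through a rational point}

We parametrize our conics by inverse stereographic projection. For
$R=[r]\in Q(k)$, define
\begin{equation}\label{eq:rho}
 \rho_R:\PP^{d+1}\setminus(Q\cap R^\perp)\longrightarrow Q,\qquad
 [x]\longmapsto[\langle r,x\rangle x-q(x)r].
\end{equation}
The vector on the right is isotropic, and it vanishes only when
$[x]\in Q\cap R^\perp$. So $\rho_R$ is a morphism. It fixes each point of
$Q\setminus R^\perp$ and maps $R^\perp\setminus Q$ to $R$.

\begin{lem}\label{lem:conic}
Let $R\in(Q\setminus D)(k)$, and let $L$ be a $k$-line disjoint from
$Q\cap R^\perp$. Then $\phi=\rho_R|_L$ is a morphism $L\to Q$ that fixes
the points of $Q\cap L$, and $R\in\phi(L(k))$. If $L\subset\Pi_i$, then
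$\phi^{-1}(H_i)=Q\cap L$.
\end{lem}

\begin{proof}
The line $L$ meets $R^\perp$ in a rational point, which is mapped to $R$.
Let $\ell_i$ be a linear form defining $\Pi_i$. If $\ell_i$ vanishes on
$L$, its pullback under \eqref{eq:rho} is $-\ell_i(r)\,q|_L$, and
$\ell_i(r)\ne0$.
\end{proof}

\subsection{Reflecting the line}

The next lemma brings $\Lambda$ close to prescribed local points of $B$
without changing the isomorphism class of $E$. Approximating a reflection
by approximating its vector is the classical way to prove weak
approximation for orthogonal groups \cite[\S101]{OM}.

\begin{lem}\label{lem:reflect}
Let $J\subset I$ be finite and nonempty. For each $v\in J$, let
$M_v\subset\Gamma(k_v)$ be an open set that meets $B(k_v)$. Then there is
a $k$-line $\Lambda'\subset\Gamma$ such that $Q\cap\Lambda'\simeq E$ and
$\Lambda'(k_v)$ meets $M_v$ for every $v\in J$.
\end{lem}

\begin{proof}
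Write $\Gamma=\PP(U)$ and $\Lambda=\PP(W)$. For an anisotropic vector
$y$, let
\[
 \sigma_y(x)=x-\frac{\langle x,y\rangle}{q(y)}\,y
\]
be the associated reflection. Fix $v\in J$ and a point
$[b]\in M_v\cap B(k_v)$. As $\dim W=2$, some nonzero
$x_v\in W\otimes k_v$ is orthogonal to $b$. We have $q(x_v)\ne0$ because
$v\in I$. Take $\lambda\in k_v$ so large that $[x_v+\lambda b]\in M_v$,
and put $y_v=2x_v+\lambda b$. Then
\[
 q(y_v)=\langle x_v,y_v\rangle=4q(x_v)\ne0,
 \qquad\text{so}\qquad
 \sigma_{y_v}(x_v)=-(x_v+\lambda b).
\]
Choose $y\in U$ so close to $y_v$, for every $v\in J$, that $q(y)\ne0$
and $[\sigma_y(x_v)]\in M_v$. The reflection $\sigma_y$ is defined over
$k$ and preserves both $Q$ and $\Gamma$. Hence
$\Lambda'=\sigma_y(\Lambda)$ has the required properties.
\end{proof}

\subsection{The auxiliary conic}

\begin{prop}\label{prop:nonsplit}
For every box $(N_v)$ and every finite $T\subset\Omega_k$, some point of
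$Q(k)$ lies in $N_v$ for all $v\in T\cup I$.
\end{prop}

\begin{proof}
By \eqref{eq:wa} we may assume that $I\ne\varnothing$. Then
$E(k)=\varnothing$, so $q$ has rank two on $\Lambda$. Consequently $B$ is
either smooth or has a unique singular point $O$, which is rational.
Shrink $N_{v_0}$ so that it avoids $\Gamma^\perp$ in the smooth case, and
$O^\perp$ in the singular case. By Lemma~\ref{lem:local}, we may enlarge
$T$ so that $T\supseteq S$ and so that, for $v\notin T$, the set $N_v$
meets $B(k_v)$ in the smooth case and contains $O$ in the singular case.

Choose $R$ as in \eqref{eq:wa}, and let
\[
 J=\{v\in I:R\notin N_v\}.
\]
This set is disjoint from $T$, and it is finite by
Lemma~\ref{lem:local}(1). We are done if it is empty, so assume that it
is not.

For each $v\in J$ there is a point $b_v\in B(k_v)\cap N_v$ outside
$R^\perp$. In the singular case, take $O$. In the smooth case, the
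nonempty open subset $B(k_v)\cap N_v$ of $B(k_v)$ is infinite, while the
line $\Gamma\cap R^\perp$ meets $B$ in at most two points. Since $\rho_R$
fixes $b_v$, the open set
\[
 M_v=\{x\in(\Gamma\setminus R^\perp)(k_v):\rho_R(x)\in N_v\}
\]
contains $b_v$. Let $\Lambda'$ be the line that Lemma~\ref{lem:reflect}
provides for these sets, and put $E'=Q\cap\Lambda'\simeq E$.

The line $\Lambda'$ is not contained in $R^\perp$, because it meets the
$M_v$. Hence $\Lambda'\cap R^\perp$ is a single rational point. This
point is not on $Q$, since $E'(k)=\varnothing$. Lemma~\ref{lem:conic}
therefore applies to $\phi=\rho_R|_{\Lambda'}$. As
$\Lambda'\subset\Gamma\subset\Pi_i$ for $i\ge2$, it gives the equality of
sets
\[
 \phi^{-1}(D)=E'\cup F,\qquad\text{where }F=\phi^{-1}(H_1)_{\mathrm{red}}.
\]
The divisor $F$ has degree at most two, because $\phi$ is given by
quadratic forms and its image contains the point $R\notin H_1$.

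We apply Proposition~\ref{prop:curve} to $\phi$ and $F$, with
$\Sigma=T\cup I$. Condition (1) holds because $E'(k_v)=\varnothing$ for
all $v\in I$. Condition (2) holds for $v\in J$ because $\Lambda'(k_v)$
meets $M_v$. It holds for $v\in\Sigma\setminus J$ because $R\in N_v$. The
resulting point $\phi(t)$ lies in $N_v$ for all $v\in T\cup I$.
\end{proof}

\section{The split places}\label{sec:split}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:line}, we may assume that $\Lambda\not\subset Q$.
Let $(N_v)$ be a box. Shrink $N_{v_0}$ so that it avoids $P^\perp$ for
each $P\in E(\kbar)$. By Lemma~\ref{lem:local}(1), there is a finite
$T\supseteq S$ with $E(k_v)\subset N_v$ for all $v\notin T$.
Proposition~\ref{prop:nonsplit} gives a point $R\in Q(k)$ that lies in
$N_v$ for all $v\in T\cup I$.

Since $R\in N_{v_0}$, we have $R\notin D$ and $E\cap R^\perp=\varnothing$.
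By Lemma~\ref{lem:conic}, $\phi=\rho_R|_\Lambda$ is a morphism, and
$\phi^{-1}(D)$ is supported on $E$. The set $\phi(\Lambda(k_v))\cap N_v$
contains $R$ if $v\in T\cup I$, and otherwise it contains the nonempty
set $E(k_v)$. Proposition~\ref{prop:curve}, with $F=E_{\mathrm{red}}$ and
$\Sigma=\Omega_k$, now gives a rational point in every $N_v$. This point
is outside $D$ because it lies in $N_{v_0}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Let $m\ge2$ be at least as large as all the weights. The local Campana
sets for the given weights and model are open, and they contain $\CC_v$
for almost all $v$. Consider a nonempty basic open set in either of the
two spaces of the corollary. Its existence implies
$Q(k)\ne\varnothing$, so $\CC_v\ne\varnothing$ for almost all $v$ by
Lemma~\ref{lem:local}(1). The open set therefore contains $\prod_vN_v$
for some box $(N_v)$, and Theorem~\ref{thm:main} applies.
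\end{proof}

\begin{rmk}
The number of hyperplanes was needed only to find the plane $\Gamma$ in
\eqref{eq:flag}. The same proof thus works for any finite family of
$k$-hyperplanes, all but one of which contain a common plane. We do not
treat the variants with Galois-conjugate hyperplanes that are sketched in
\cite[Remark~5.5]{Wei}.
\end{rmk}

\end{document}
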